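\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}

\title{\bf Longest Rectilinear Steiner Trees\\ in Squares and Rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a finite set $P\subset\R^2$, the \emph{Steiner length} $L(P)$ is the
least length of a connected network of horizontal and vertical segments
that contains $P$. We prove that if $P$ has $n$ points and its bounding
rectangle has sides $a,b>0$, then
$$
\bigl(L(P)-a\bigr)\bigl(L(P)-b\bigr)\ \le\ nab ,
$$
with equality precisely when $P$ is a rectangular grid with square cells.
In particular, any $n$ points in the unit square have Steiner length at
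most $\sqrt n+1$, as conjectured by Chung and Graham in 1981. We also
determine the largest ratio of Steiner length to semiperimeter for all $n$
of the form $k(k+1)$. We then construct nearly extremal sets of every
cardinality, and deduce that the largest Steiner length of $n$ points in a
fixed $a\times b$ rectangle is $\sqrt{nab}+(a+b)/2+O(1/\sqrt n)$.
Applications to wire-length estimation and to grid graphs are described at
the end.
\end{abstract}

\section{Introduction}

Given a finite set $P\subset\R^2$, a \emph{network} for $P$ is a connected
union of finitely many horizontal and vertical segments that contains $P$.
Hanan~\cite{Hanan} proved that a shortest network exists, and that one can
be found on the horizontal and vertical lines through the points of $P$.
A shortest network is a tree, known as a rectilinear Steiner minimal tree.

\begin{definition}
The \emph{Steiner length} $L(P)$ is the length of a shortest network for
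$P$. The \emph{width} and \emph{height} of $P$ are those of the smallest
axis-parallel rectangle containing~$P$.
\end{definition}

Throughout, $P$ has $n\ge2$ points, and all rectangles are axis-parallel.
If $P$ has width $a$ and height $b$, then $L(P)\ge a+b$, as one sees by
projecting a network on the two axes. We are concerned with how large
$L(P)$ can be.

\begin{definition}
Let $s(n;a,b)$ be the supremum of $L(P)$ over all sets of $n$ points in an
$a\times b$ rectangle, and let $s(n)=s(n;1,1)$. Let $\rho(n)$ be the
supremum of $L(P)/(a+b)$ over all sets $P$ of $n$ points, where $a$ and
$b$ are the width and height of $P$.
\end{definition}

These quantities are nondecreasing in $n$, and $s(n)\le2\rho(n)$.
The strip construction of Few~\cite{Few} gives $s(n)\le\sqrt n+7/4$.
Chung and Graham~\cite{CG} improved this to $\sqrt n+1+o(1)$, and
conjectured that
\begin{equation}\label{conj}
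s(n)\ \le\ \sqrt n+1\qquad\text{for all } n\ge2 .
\end{equation}
The value $\sqrt n+1$ is attained by the square grid when $n$ is a perfect
square. For other $n$, square grids give only $s(n)\ge\floor{\sqrt n}+1$,
which can fall short of \eqref{conj} by almost~$1$. The ratio $\rho(n)$ was
studied by Chung and Hwang~\cite{CH}, who found its values for $n\le10$
and its asymptotic growth. Brenner and Vygen~\cite{BV} later proved that
$\rho(n)\le\frac12\lceil\sqrt{n-2}\,\rceil+\frac34$. For the corresponding
ratio for spanning trees, see Rautenbach~\cite{Rautenbach}. Our proofs do
not depend on any of these bounds.

We obtain \eqref{conj} as a special case of the inequality
$(L-a)(L-b)\le nab$, which is sharp for grids of every shape. This
inequality is proved in \S2, where its extremal sets are also classified.
The networks we use are the classical strip networks. The new step is to
average over partitions into $k$ strips and into $k+1$ strips at the same
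time: the two rounding errors turn out to be supported on interlacing
intervals, so they cannot both be large. In \S3 we prove a slightly
stronger form of \eqref{conj}, valid for $2\rho(n)$ as well, and compute
$\rho(k^2+k)$ for every $k$. Lower bounds for all $n$ are the subject of
\S4. They determine $s(n)$, $\rho(n)$ and $s(n;a,b)$ to within
$O(1/\sqrt n)$. Two applications are given in \S5.

\section{Longest Steiner trees in a rectangle}

We begin by fixing notation. Let $P$ have width $a$ and height $b$, and put
\begin{equation}\label{XD}
N=n-1,\qquad X=2L(P)-a-b,\qquad D=\sqrt{a^2+(4n-2)ab+b^2}.
\end{equation}
Then $X\ge0$, and
\begin{equation}\label{Dforms}
D^2\ =\ 4nab+(b-a)^2\ =\ 4Nab+(a+b)^2 .
\end{equation}
Since $4(L(P)-a)(L(P)-b)=X^2-(b-a)^2$, the inequality we are after is
equivalent to $X\le D$, with the same cases of equality.

\subsection{The Steiner length of a grid}

A $p\times q$ \emph{grid of spacing} $h$ is a translate of
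$\{(ih,jh):0\le i<p,\ 0\le j<q\}$, where $i,j$ are integers. Its Steiner
length is well known. We derive it by counting crossings with random
lines, because this argument will extend to the sets of \S4. The device is
a standard one; Baek, Koizumi and Ueoro~\cite{BKU} used it for a related
problem on packing squares.

A \emph{dissection} for $P$ is a covering of the plane by closed, possibly
unbounded, rectangles with disjoint interiors, one for each $z\in P$, such
that $z$ is interior to its own rectangle. The rectangles are called
\emph{cells}. Suppose that each $z\in P$ has a weight $w(z)>0$. A point of
the plane that lies in exactly two cells, those of $z$ and $z'$, carries
the \emph{toll} $\max\{w(z),w(z')\}$.

\begin{definition}\label{feasible}
The weights $w$ are \emph{feasible} if there is a random dissection for $P$
such that every fixed horizontal or vertical segment $\sigma$ satisfies
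the following.
\begin{itemize}
\item[\rm(a)] Almost surely, only finitely many points of $\sigma$ lie in
two cells, and none lies in more than two.
\item[\rm(b)] The expected sum of the tolls on $\sigma$ is at most the
length of $\sigma$.
\end{itemize}
\end{definition}

\begin{lemma}\label{toll}
If $w$ is feasible, then
$L(P)\ge\sum_{z\in P}w(z)-\min_{z\in P}w(z)$.
\end{lemma}

\begin{proof}
Write a shortest network $T$ as a finite union of segments whose lengths
add up to $L(P)$. Consider a dissection for which (a) holds on each of
them. Join two points of $P$ by an edge if their cells share a point of
$T$. The intersections of the cells with $T$ are nonempty closed sets that
cover the connected set $T$, so the resulting graph is connected. Root a
spanning tree of this graph at a point of least weight. For every other
$z\in P$, choose a point of $T$ common to the cells of $z$ and of its
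parent. This point has toll at least $w(z)$, and the chosen points are
distinct because none lies in three cells. Hence the total toll on $T$ is
almost surely at least $\sum w-\min w$. By (b), its expectation is at most
$L(P)$.
\end{proof}

The \emph{standard dissection} of a grid is obtained by drawing one
vertical line between each two consecutive columns and one horizontal line
between each two consecutive rows, independently and uniformly at random.
In this and all later dissections, the cell boundaries lie on finitely
many lines with continuously distributed positions, so (a) always holds.

\begin{lemma}\label{grid}
A $p\times q$ grid of spacing $h$ has Steiner length $(pq-1)h$.
\end{lemma}

\begin{proof}
Give every point the weight $h$ and use the standard dissection. A
horizontal segment of length $\lambda$ between two consecutive columns
pays the toll $h$ with probability $\lambda/h$, and no toll is paid beyond
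the extreme columns. The same holds for vertical segments. Thus the
weights are feasible, and Lemma~\ref{toll} gives the lower bound. All the
rows together with one column form a network of length $(pq-1)h$.
\end{proof}

\subsection{Partitions into strips}

Number the points of $P$ as $z_0,z_1,\ldots,z_N$ so that their ordinates
satisfy $y_0\le y_1\le\cdots\le y_N$. Thus $y_N-y_0=b$.

\begin{definition}
An \emph{$m$-partition} is a sequence of integers
$0=u_0\le u_1\le\cdots\le u_m=N$. Its \emph{sizes} are
$\ell_j=u_j-u_{j-1}$ for $1\le j\le m$. It is \emph{balanced} if every size
is $\floor{N/m}$ or $\lceil N/m\rceil$.
\end{definition}

The next lemma is a form of the strip argument of \cite{Few,CH,CG}.

\begin{lemma}\label{strips}
Every $m$-partition satisfies
\begin{equation}\label{stripbound}
X\ \le\ ma+\sum_{j=1}^m\ell_j\,(y_{u_j}-y_{u_{j-1}}).
\end{equation}
\end{lemma}

\begin{proof}
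Deleting a repeated term of the partition decreases $m$ and does not
change the sum, so we may assume that all sizes are positive. For
$0\le j\le m$, let $H_j$ be the horizontal segment of length $a$ that
crosses the bounding rectangle of $P$ through $z_{u_j}$. We build two
networks. The first starts with the segments $H_j$ of even index, and the
second with those of odd index. For each $j=1,\ldots,m$, each network has
received exactly one of $H_{j-1},H_j$. Join to that segment, vertically,
all the points $z_i$ with $u_{j-1}\le i\le u_j$.

Both sets now contain $P$. They are connected, because for $0<j<m$ the
point $z_{u_j}$ is joined to both $H_{j-1}$ and $H_{j+1}$. At step $j$, each
of the $\ell_j+1$ points contributes a total of $y_{u_j}-y_{u_{j-1}}$ to the
two networks. Therefore
$$
2L(P)\ \le\ (m+1)a+\sum_{j=1}^m(\ell_j+1)(y_{u_j}-y_{u_{j-1}}),
$$
which is \eqref{stripbound}.
\end{proof}

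If $m$ divides $N$, the balanced partition gives $mX\le m^2a+Nb$. In
general there is an error term, and we need to know where it is located.
Let $\alpha_j(m)$ and $\beta_j(m)$ be the least and the greatest value of
$u_j$ among all balanced $m$-partitions.

\begin{lemma}\label{rotate}
For every $m\ge1$,
$$
mX\ \le\ m^2a+Nb+\sum_{j=1}^{m-1}\bigl(y_{\beta_j(m)}-y_{\alpha_j(m)}\bigr).
$$
\end{lemma}

\begin{proof}
We may assume that $m$ does not divide $N$. Summation by parts turns
\eqref{stripbound} into
\begin{equation}\label{abel}
X\ \le\ ma+\ell_m y_N-\ell_1y_0+\sum_{j=1}^{m-1}(\ell_j-\ell_{j+1})\,y_{u_j}.
\end{equation}
Take the balanced sequence of sizes in which the larger sizes come first,
and add up \eqref{abel} over its $m$ cyclic shifts. The values of $\ell_1$
add up to $N$, and so do those of $\ell_m$. Hence the terms outside the
sum contribute $m^2a+Nb$.

Now fix $j$. The pair $(\ell_j,\ell_{j+1})$ runs once through each
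cyclically consecutive pair of the sequence. So $\ell_j-\ell_{j+1}$ equals
$1$ for exactly one shift, equals $-1$ for exactly one shift, and vanishes
for the others. In the first of these shifts $u_j\le\beta_j(m)$, and in the
second $u_j\ge\alpha_j(m)$. The index $j$ therefore contributes at most
$y_{\beta_j(m)}-y_{\alpha_j(m)}$.
\end{proof}

Call an integer $k\ge0$ \emph{admissible} if $kr\le N\le(k+1)r$ for some
positive integer $r$. Note that
\begin{equation}\label{adm}
k(k-1)\le N\quad\Longrightarrow\quad k\text{ is admissible}.
\end{equation}
Indeed, for $k\le1$ we can take $r=N$. For $k\ge2$ we take
$r=\floor{N/k}\ge k-1$, and then $N\le kr+k-1\le(k+1)r$.

\begin{lemma}\label{interlace}
If $k$ is admissible, then
\begin{equation}\label{key}
(2k+1)X\ \le\ (2k^2+2k+1)\,a+(2n-1)\,b .
\end{equation}
The same inequality holds with $a$ and $b$ interchanged.
\end{lemma}

\begin{proof}
For $k=0$, use Lemma~\ref{rotate} with $m=1$. Let $k\ge1$, and write
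$N=kr+t$ with $0\le t\le r$. Every size of a balanced $k$-partition is at
least $r$. Hence $u_j\ge jr$ and $N-u_j\ge(k-j)r$, that is,
$$
jr\ \le\ \alpha_j(k)\ \le\ \beta_j(k)\ \le\ jr+t\qquad(1\le j\le k-1).
$$
Every size of a balanced $(k+1)$-partition is at most $r$. Hence
$u_j\le jr$ and $N-u_j\le(k+1-j)r$, that is,
$$
(j-1)r+t\ \le\ \alpha_j(k+1)\ \le\ \beta_j(k+1)\ \le\ jr\qquad(1\le j\le k).
$$
The two families of enclosing intervals alternate:
$$
[t,\,r],\quad[r,\,r+t],\quad[r+t,\,2r],\quad[2r,\,2r+t],\quad\ldots,\quad
[(k-1)r+t,\,kr].
$$
Since $y_i$ is nondecreasing in $i$, the error sums of Lemma~\ref{rotate}
for $m=k$ and $m=k+1$ add up to at most $y_{kr}-y_t\le b$. Adding these two
instances of the lemma gives \eqref{key}, since $2N+1=2n-1$. The last
assertion follows by interchanging the coordinates.
\end{proof}

\subsection{The sharp inequality and its extremal sets}

Lemma~\ref{interlace} provides two families of linear bounds on $X$, one
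from horizontal strips and one from vertical strips. We first compare each
bound with $D$, and then show that one of them is always good enough.

\begin{lemma}\label{window}
Let $a,b>0$ and let $k$ be admissible. If
$$
|(2k+1)a-D|\le b\qquad\text{or}\qquad|(2k+1)b-D|\le a ,
$$
then $X\le D$. If either of these inequalities is strict, then $X<D$.
\end{lemma}

\begin{proof}
Put $v=(2k+1)a$. Multiplying \eqref{key} by $2a$, we get
$$
2vX\ \le\ v^2+a^2+(4n-2)ab\ =\ v^2+D^2-b^2 .
$$
Thus $2v(X-D)\le(v-D)^2-b^2$. The other case is symmetric.
\end{proof}

\begin{lemma}\label{XleD}
If $a,b>0$, then $X\le D$. If $X=D$, there are integers $p,q\ge2$ such that
\begin{equation}\label{pq}
n=pq,\qquad\frac a{p-1}=\frac b{q-1},\qquad D=qa+pb .
\end{equation}
\end{lemma}

\begin{proof}
The statement is symmetric, so assume that $a\le b$ and put $d=b-a$. By
\eqref{XD} and \eqref{Dforms}, we have $a+b<D\le2b\sqrt n$. There are two
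cases.

\medskip\noindent
{\bf Case 1.} Suppose that $|(2k+1)b-D|<a$ for some integer $k\ge0$. Then
$(2k+1)b<2b\sqrt n+b$, so $k^2\le N$. Thus $k$ is admissible by
\eqref{adm}, and $X<D$ by Lemma~\ref{window}.

\medskip\noindent
{\bf Case 2.} Suppose that $D$ is at distance at least $a$ from every
positive odd multiple of $b$. Let $c=2rb$ be an even multiple of $b$
nearest to $D$, and write $D=c+e$. Then $r\ge1$ because $D>b$, and
$|e|\le d$ by assumption. Put $k=\floor{N/r}$ and $v=(2k+1)a$. Then
$$
kr\le N\qquad\text{and}\qquad(k+1)r\ge n ,
$$
so $k$ is admissible. We have $D^2/c=D+e+e^2/c$. Together with
\eqref{Dforms}, this gives
$$
v\ \le\ \frac{2Na}{r}+a\ =\ \frac{D^2-(a+b)^2}{c}+a
\ =\ D+a+e-\frac{(a+b)^2-e^2}{c}\ <\ D+b .
$$
In the other direction,
\begin{equation}\label{lowerv}
v\ \ge\ \frac{2na}{r}-a\ =\ \frac{D^2-d^2}{c}-a
\ =\ D-b+(d+e)\Bigl(1-\frac{d-e}{c}\Bigr)\ \ge\ D-b ,
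\end{equation}
because $d+e\ge0$ and $d-e\le2d<2b\le c$. Hence $X\le D$ by
Lemma~\ref{window}.

\medskip
If $X=D$, then we are in Case~2 and both inequalities in \eqref{lowerv} are
equalities. So $(k+1)r=n$ and $e=-d$. Put $p=r$ and $q=k+1$. The equations
$D=c-d$ and $D=v+b$ read
$$
D\ =\ (2p-1)b+a\ =\ (2q-1)a+b .
$$
It follows that $(p-1)b=(q-1)a$ and $D=qa+pb$. Since $pq\ge2$ and $a,b>0$,
the first of these equations forces $p,q\ge2$.
\end{proof}

\begin{theorem}\label{main}
Let $P$ be a set of $n$ points of width $a>0$ and height $b>0$. Then
$$
\bigl(L(P)-a\bigr)\bigl(L(P)-b\bigr)\ \le\ nab .
$$
Equality holds if and only if $P$ is a $p\times q$ grid of some spacing
$h$, with $p,q\ge2$.
\end{theorem}

\begin{proof}
The inequality is Lemma~\ref{XleD}. For a grid, Lemma~\ref{grid} gives
$L(P)-a=pb$ and $L(P)-b=qa$, so equality holds.

Conversely, suppose that $X=D$. Take $p,q$ as in \eqref{pq}, and put
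$h=a/(p-1)=b/(q-1)$. A balanced $q$-partition of $N=pq-1$ has one size
$p-1$ and all other sizes $p$. So $\alpha_j(q)=jp-1$ and $\beta_j(q)=jp$.
Since $qX=q^2a+nb$, Lemma~\ref{rotate} yields
$$
\sum_{j=1}^{q-1}(y_{jp}-y_{jp-1})\ \ge\ b .
$$
All the remaining differences $y_i-y_{i-1}$ therefore vanish, and $P$ has
at most $q$ distinct ordinates. In the same way, $P$ has at most $p$
distinct abscissae. As $|P|=pq$, it consists of all the intersections of
$p$ columns with $q$ rows.

It remains to show that the spacing is uniform. We have
$L(P)=(D+a+b)/2=qa+b$, so the $q$ rows together with the leftmost column
form a shortest network. Let $\xi$ be the distance between any two
consecutive columns, and let $\eta$ be the distance between any two
consecutive rows, say rows $j$ and $j+1$. Delete from row $j$ the open
segment between those two columns, and join the right ends of rows $j$ and
$j+1$. The result is again a network for $P$, so $\eta\ge\xi$. But the
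distances $\xi$ have mean $h$, and so do the distances $\eta$. Hence they
all equal $h$.
\end{proof}

\begin{corollary}\label{rect}
For all $n\ge2$ and $a,b>0$,
\begin{equation}\label{rectbound}
s(n;a,b)\ \le\ \frac{a+b}{2}+\sqrt{nab+\frac{(a-b)^2}{4}}\ .
\end{equation}
\end{corollary}

\begin{proof}
The right-hand side is $(a+b+D)/2$. By \eqref{XD} it is increasing in $a$
and in $b$, so Lemma~\ref{XleD} applies to every set of positive width and
height in the rectangle. A set of zero width or height has Steiner length
at most $\max\{a,b\}$, which is smaller.
\end{proof}

\section{Longest Steiner trees in the unit square and for a given perimeter}

Setting $a=b=1$ in Corollary~\ref{rect} already proves the conjecture
\eqref{conj}. In fact, $\sqrt n$ may be replaced by its linear
interpolation between consecutive squares.

\begin{theorem}\label{square}
Let $n\ge2$ and $k=\floor{\sqrt n}$. Then
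$$
s(n)\ \le\ 2\rho(n)\ \le\ k+1+\frac{n-k^2}{2k+1}\ \le\ \sqrt n+1 .
$$
A set of $n$ points in the unit square has Steiner length $\sqrt n+1$ if
and only if $n=k^2$ and the set is the $k\times k$ grid of spacing
$1/(k-1)$.
\end{theorem}

\begin{proof}
By \eqref{adm}, $k$ is admissible. Adding the two inequalities of
Lemma~\ref{interlace}, we find that
$$
\frac{X}{a+b}\ \le\ \frac{k^2+k+n}{2k+1}\ =\ k+\frac{n-k^2}{2k+1}.
$$
Since $2L(P)=X+a+b$, this is the bound on $2\rho(n)$. The last inequality
holds because $n-k^2=(\sqrt n-k)(\sqrt n+k)$ and $\sqrt n+k<2k+1$.

If $P$ lies in the unit square and $L(P)=\sqrt n+1$, the bound on $\rho(n)$
forces $a=b=1$. Then equality holds in Theorem~\ref{main}, so $P$ is a grid
with $p=q$. The converse is Lemma~\ref{grid}.
\end{proof}

For $n=k(k+1)$, a more careful choice of the $(k+1)$-partitions gives the
exact ratio.

\begin{theorem}\label{oblong}
For every $k\ge1$,
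$$
\rho(k^2+k)\ =\ \frac{k^2+k-1}{2k-1}.
$$
\end{theorem}

\begin{proof}
The $k\times(k+1)$ grid attains this ratio, by Lemma~\ref{grid}. For the
upper bound, let $N=k^2+k-1$ and put $g_j=y_{j(k+1)}-y_{j(k+1)-1}$ for
$1\le j\le k-1$. A balanced $k$-partition has one size $k$ and all other
sizes $k+1$. So Lemma~\ref{rotate} gives
\begin{equation}\label{ob1}
kX\ \le\ k^2a+(k^2+k-1)\,b+\sum_{j=1}^{k-1}g_j .
\end{equation}
For each $j=1,\ldots,k-1$, consider the $(k+1)$-partition with
$\ell_{j+1}=k-1$ and all other sizes $k$. It has $u_j=jk\le j(k+1)-1$ and
$u_{j+1}=jk+k-1\ge j(k+1)$. Thus $y_{u_{j+1}}-y_{u_j}\ge g_j$, and
Lemma~\ref{strips} gives
\begin{equation}\label{ob2}
X\ \le\ (k+1)a+kb-g_j .
\end{equation}
The sum of \eqref{ob1} and the $k-1$ inequalities \eqref{ob2} is
$(2k-1)X\le(2k^2-1)(a+b)$. Substituting $X=2L(P)-a-b$ completes the proof.
\end{proof}

\section{Long Steiner trees for every number of points}

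A given rectangle is filled exactly by a grid only for special values of
$n$, and for none if $b/a$ is irrational. We now show that our upper
bounds are nevertheless nearly attained for all $n$.

\subsection{Refined grids in the unit square}

A \emph{block} of order $c\ge2$ in a grid of spacing $h$ consists of the
$c^2$ points in $c$ consecutive rows and $c$ consecutive columns. To
\emph{refine} the block is to replace it by the $(c+1)\times(c+1)$ grid
with the same bounding square, whose spacing is $h'=(c-1)h/c$. A
\emph{refined grid} is obtained from a grid by refining some pairwise
disjoint blocks, possibly none. Its \emph{natural weights} are $h$ outside
these blocks and the respective $h'$ inside them. The operation is adapted
from the square packings of Erd\H{o}s and Soifer~\cite{ES} and of Campbell
and Staton~\cite{CS}.

\begin{lemma}\label{refined}
The natural weights of a refined grid are feasible. So are the natural
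weights of a union of two refined grids, provided that the lowest row of
one lies above the highest row of the other by a distance $\delta$ that is
at least as large as every weight.
\end{lemma}

\begin{proof}
Take the standard dissection of the original grid. For each refined block,
merge its $c^2$ cells into one rectangle. Then cut this rectangle along the
lines of an independent standard dissection of the new
$(c+1)\times(c+1)$ grid. This gives a dissection for the refined grid.

Let $\sigma$ be a horizontal segment, and condition on all the horizontal
lines. Almost surely, $\sigma$ lies inside the band formed by the cells of
one row of the original grid. The refined blocks that meet this row have
disjoint projections on the horizontal axis. Over the projection of such a
block, $\sigma$ can meet only the new vertical lines of that block. Each is
uniform in an interval of length $h'$ and has toll $h'$. In every other gap
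between consecutive columns of the original grid there is one line, which
is uniform in an interval of length $h$ and has toll at most $h$. These
intervals do not overlap, so the expected toll on $\sigma$ is at most its
length. Vertical segments are treated in the same way.

For two refined grids, draw a uniformly random horizontal line in the
strip that separates them. Use the dissection of the lower grid below this
line and that of the upper grid above it, all choices being independent.
For a horizontal segment, condition on the new line and apply the first
part. The first part also applies to the portions of a vertical segment
outside the strip. Inside the strip, the only horizontal cell boundary is
the new line. It is uniform in an interval of length $\delta$ and has toll
at most $\delta$.
\end{proof}

\begin{theorem}\label{squarelower}
For all $n\ge2$,
$$
\sqrt n+1-\frac{2}{\floor{\sqrt n}}\ \le\ s(n)\ \le\ 2\rho(n)\ \le\ \sqrt n+1 .
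$$
\end{theorem}

\begin{proof}
Only the first inequality remains to be proved. Write $n=k^2+j$ with
$0\le j\le2k$. Since $\sqrt n\le k+j/(2k)$, it is enough to show that
$$
s(n)\ \ge\ k+1+\frac{j-4}{2k}.
$$
We have $s(n)\ge k+1$: take two opposite corners if $k=1$, and the
$k\times k$ grid of spacing $h=1/(k-1)$ otherwise. This settles the case
$j\le4$. If $j\ge5$, refine one block of order $c=\floor{(j-1)/2}$ in that
grid, noting that $2\le c<k$. The new set has $k^2+2c+1\le n$ points. By
Lemmas~\ref{toll} and~\ref{refined}, its Steiner length is at least
$$
(k^2-c^2)h+\bigl((c+1)^2-1\bigr)\frac{(c-1)h}{c}\ =\ k+1+\frac{c-1}{k-1}.
$$
As $c-1\ge(j-4)/2$, the claim follows.
\end{proof}

\subsection{Stacked grids in a general rectangle}

By scaling and symmetry, we may assume that $a=1\le b$. In this subsection
the implied constants depend only on $b$. We first fill the rectangle
almost exactly, using two grids of slightly different spacings.

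For an integer $m\ge2$, put $t=\floor{bm(m+1)}$ and write $t=Rm+i$ with
$0\le i<m$. Then $R=\floor{b(m+1)}\ge m+1$, so $j=R-i$ is positive, and
\begin{equation}\label{height}
\frac im+\frac j{m+1}\ =\ \frac{t}{m(m+1)}\ \in\ \Bigl(b-\frac1{m^2},\ b\Bigr].
\end{equation}
Let $P_m$ consist of an $(m+2)\times(j+1)$ grid of spacing $1/(m+1)$ and,
at distance $1/m$ directly above it, an $(m+1)\times i$ grid of spacing
$1/m$. The second grid is absent if $i=0$. By \eqref{height}, $P_m$ fits in
the $1\times b$ rectangle. Let $n_m=|P_m|$, and let $W_m$ be the sum of the
natural weights of $P_m$.

\begin{lemma}\label{stack}
We have $\sqrt{bn_m}=bm+O(1)$ and
$$
W_m\ =\ \sqrt{bn_m}+\frac{1+b}{2}+O(1/m).
$$
\end{lemma}

\begin{proof}
Put $M=m+1$ and $Z=R+(1+b)/2$, so that $Z=bM+O(1)$. By \eqref{height},
$$
W_m\ =\ \frac{(j+1)(m+2)}{m+1}+\frac{i(m+1)}{m}
\ =\ R+1+b+O(1/m)\ =\ Z+\frac{1+b}2+O(1/m).
$$
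Since $j=RM-t$ and $t=bM(M-1)+O(1)$, we also have
$$
n_m\ =\ (j+1)(M+1)+iM\ =\ (2R+1)M-t+1\ =\ 2ZM-bM^2+O(1).
$$
Hence $bn_m=Z^2-(Z-bM)^2+O(1)=Z^2+O(1)$, and so
$\sqrt{bn_m}=Z+O(1/m)$.
\end{proof}

\begin{theorem}\label{asymptotic}
For fixed $a,b>0$, as $n\to\infty$,
$$
s(n;a,b)\ =\ \sqrt{nab}+\frac{a+b}{2}+O\Bigl(\frac1{\sqrt n}\Bigr).
$$
\end{theorem}

\begin{proof}
The upper bound follows from Corollary~\ref{rect}. For the lower bound, let
$a=1\le b$, let $n$ be large, and let $m$ be the largest integer with
$n_m\le n$. Put $\Delta=n-n_m$. Lemma~\ref{stack} gives $n_m=bm^2+O(m)$, so
$\Delta\le Cm$ for some constant $C$.

Fix an even integer $K>2C$, and put $c_0=\floor{m/K}$. One of the grids in
$P_m$ has at least $m/2$ rows and at least $m$ columns. Its spacing is
$h=1/m+O(1/m^2)$, and it contains $K^2/2$ disjoint blocks of order $c_0$.
Write
$$
\Delta=\nu(2c_0+1)+f,\qquad0\le f\le2c_0 .
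$$
For large $m$ we have $c_0\ge2$ and $K^2c_0\ge Km/2>\Delta$, so
$\nu<K^2/2$. Refine $\nu$ of the blocks. If $f\ge5$, also refine a block of
order $\floor{(f-1)/2}$ inside one of the unused blocks. These $O(1)$
refinements add between $\Delta-4$ and $\Delta$ points in all.

A refinement of order $c$ adds $2c+1$ points and raises the total weight by
$$
\frac{(c+1)^2(c-1)h}{c}-c^2h\ =\ \Bigl(c-1-\frac1c\Bigr)h
\ \ge\ \frac{(2c+1)h}{2}-2h .
$$
Lemmas~\ref{toll} and~\ref{refined} therefore give
$$
s(n;1,b)\ \ge\ W_m+\frac{\Delta h}{2}-O(1/m)
\ \ge\ W_m+\frac{\Delta}{2m}-O(1/m).
$$
On the other hand, concavity of the square root gives
$$
\sqrt{bn}\ \le\ \sqrt{bn_m}+\frac{b\Delta}{2\sqrt{bn_m}}
\ =\ \sqrt{bn_m}+\frac{\Delta}{2m}+O(1/m).
$$
The theorem now follows from Lemma~\ref{stack}, since $m$ has order
$\sqrt n$.
\end{proof}

\noindent{\bf Remark.}
Theorems~\ref{squarelower} and~\ref{asymptotic} leave the exact values of
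$s(n)$ and $\rho(n)$ open for general $n$. Chung and Graham~\cite{CG} also
posed the corresponding problem for Euclidean Steiner trees, which our
methods do not settle.

\section{Applications of the bounds}

In circuit layout, the semiperimeter $a+b$ is a common substitute for the
wire length of a net with $n$ terminals~\cite{BV}, since computing $L(P)$
is NP-hard~\cite{GJ}. Corollary~\ref{rect} bounds the true length in terms
of $n$, $a$ and $b$ alone, and a network that meets this bound can be found
with $O(n\log n)$ arithmetic operations. Indeed, the proof of
Lemma~\ref{XleD} selects a direction and an integer $k\le N$ from $n,a,b$.
It shows that, for this direction, the right-hand side of
\eqref{stripbound} is at most $D$ for one of the $2k+1$ cyclic shifts with
$m=k$ or $m=k+1$. Once the points are sorted, each shift can be evaluated
in constant time, because the sum in \eqref{abel} has at most two nonzero
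terms. For the best shift, the shorter of the two networks of
Lemma~\ref{strips} has length at most $(a+b+D)/2$.

Our results also apply to the grid graph on
$\{0,\ldots,a\}\times\{0,\ldots,b\}$, where $a$ and $b$ are positive
integers. The \emph{Steiner $n$-diameter} of a graph is the least $\lambda$
such that any $n$ vertices lie in a subtree with at most $\lambda$ edges.
By Hanan's theorem, a smallest subtree of the grid graph containing $P$ has
exactly $L(P)$ edges. So the Steiner $n$-diameter of this graph is at most
the right-hand side of \eqref{rectbound}. By Theorem~\ref{main}, equality
holds if and only if $n=(a/h+1)(b/h+1)$ for some common divisor $h$ of $a$
and $b$. In that case the diameter is $(n-1)h$, and the only set that
attains it consists of the vertices whose coordinates are both multiples
of $h$.

\begin{thebibliography}{99}

\bibitem{BKU}
J.~Baek, J.~Koizumi, and T.~Ueoro,
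A note on the Erd\H{o}s conjecture about square packing,
arXiv:2411.07274, 2024.

\bibitem{BV}
U.~Brenner and J.~Vygen,
Worst-case ratios of networks in the rectilinear plane,
\emph{Networks} {\bf38} (2001), 126--139.

\bibitem{CS}
C.~Campbell and W.~Staton,
A square-packing problem of Erd\H{o}s,
\emph{Amer. Math. Monthly} {\bf112} (2005), 165--167.

\bibitem{CG}
F.\,R.\,K.~Chung and R.\,L.~Graham,
On Steiner trees for bounded point sets,
\emph{Geom. Dedicata} {\bf11} (1981), 353--361.

\bibitem{CH}
F.\,R.\,K.~Chung and F.\,K.~Hwang,
The largest minimal rectilinear Steiner trees for a set of $n$ points
enclosed in a rectangle with given perimeter,
\emph{Networks} {\bf9} (1979), 19--36.

\bibitem{ES}
P.~Erd\H{o}s and A.~Soifer,
Squares in a square,
\emph{Geombinatorics} {\bf4} (1995), 110--114.

\bibitem{Few}
L.~Few,
The shortest path and the shortest road through $n$ points,
\emph{Mathematika} {\bf2} (1955), 141--144.

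\bibitem{GJ}
M.\,R.~Garey and D.\,S.~Johnson,
The rectilinear Steiner tree problem is NP-complete,
\emph{SIAM J. Appl. Math.} {\bf32} (1977), 826--834.

\bibitem{Hanan}
M.~Hanan,
On Steiner's problem with rectilinear distance,
\emph{SIAM J. Appl. Math.} {\bf14} (1966), 255--265.

\bibitem{Rautenbach}
D.~Rautenbach,
Rectilinear spanning trees versus bounding boxes,
\emph{Electron. J. Combin.} {\bf11} (2004), \#N12.

\end{thebibliography}

\end{document}
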